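# Rigidity of $w_{1+\infty}$ in Carrollian Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha derived the $w_{1+\infty}$ operator product expansion (OPE) of the soft graviton fields $S_k^+$ in a $1+2$D Carrollian CFT by assuming that no time-independent local field has negative scaling dimension. We show that this assumption fails whenever normal-ordered products of soft gravitons are independent, and we then determine the OPE without it. The $S_k^+S_l^+$ OPE is allowed to contain poles of any order and products of any number of soft gravitons and stress tensors. We prove that, in flat space, all such terms can be absorbed order by order into a local redefinition of the fields. The redefined fields generate exactly the semi-direct product of the Virasoro algebra and the $w_{1+\infty}$ wedge current algebra. The proof rests on a vanishing theorem, valid in every degree, for the cohomology of Hamiltonian vector fields on the plane with coefficients in functions of several points. The same theorem gives a helicity selection rule for multi-particle corrections in the presence of massless matter.

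## 1 Introduction

Holography for $1+3$D asymptotically flat space-times has a celestial formulation on the sphere [1] and a Carrollian formulation on null infinity [2,3]. In the first, the collinear limit of tree amplitudes shows that the positive-helicity soft gravitons generate the loop algebra of the wedge of $w_{1+\infty}$ [4,5]. This algebra is conveniently described by polynomial Hamiltonians on a plane [6].

Saha [7] asked whether the same algebra follows from boundary principles alone. He supplemented the fields $S_0^+,S_1^+,T$, which come from the Carrollian stress tensor [8], with a field $S_2^+$, and obtained a tower $S_k^+$ together with its OPE. The tower was subsequently related to bulk radiative data in [9]. His recursion fixes each OPE coefficient up to a time-independent field. That ambiguity is removed by assuming that time-independent fields never have negative dimension, and that the only one with zero dimension and spin is the identity.

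Composite operators violate both parts of this assumption, as we show below. They cannot be dismissed, because they do occur in quantum celestial OPEs [10,11]. The boundary derivation is therefore incomplete once the soft gravitons can be multiplied.

In this work we complete it. Our main result, Theorem 1, is the following.

*If the holomorphic sector is freely generated by the stress tensor and the soft graviton tower, and supertranslations commute, then its OPEs are exactly those of $\mathrm{Vir}\ltimes Lw_{1+\infty}$ after a formal local redefinition of the fields.*

Neither the pole order nor the number of fields in a product is bounded in advance, and no input from a bulk theory is used.

Several earlier results are close to this one.

- The algebra is uncorrected in quantum self-dual gravity [12], which is a statement about one bulk theory.
- Linear deformations arise from non-minimal couplings [13], the Moyal bracket [14] and a cosmological constant [15].
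- Bittleston [11] characterized the one-loop corrections in self-dual gravity, including bilinear ones. He constrained them using bulk dilatations, which are not a symmetry of a general Carrollian CFT.
- Etingof, Kalinov and Rains [16] classified, partly by computer, the filtered deformations of the enveloping algebra of the Poisson algebra of the plane. Those deformations lower the degree of the Hamiltonians and involve no loop variable. The ones we must exclude raise the degree.
- Deformations of other vertex algebras are studied in [17,18], and finiteness properties of tensor modules over vector fields in [19].

To our knowledge, no earlier work controls composite corrections of arbitrary length to the soft graviton algebra.

The paper is organized as follows. Section 2 fixes notation. Section 3 states the assumptions and the theorem, exhibits the time-independent composites and finds the leading-order OPEs. Section 4 proves the vanishing theorem. Section 5 derives the general $S_k^+S_l^+$ OPE. Section 6 treats the stress tensor and other massless fields, and section 7 discusses the scope of the result.

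## 2 Review

### 2.1 The fields $S_k^+$ and $T$

The field $S_k^+(t,z,\bar z)$ has weights $(h,\bar h)=(\frac{3-k}2,-\frac{k+1}2)$. Inside an OPE it is a polynomial of degree $k+1$ in $\bar z$, and $\partial_tS^+_k=S^+_{k-1}$ with $S^+_{-1}=0$. We take $t>t_p$, so that the temporal step functions of [7] equal one. The main formula of [7] is then

$$
iS_k^+(\mathbf x)S_l^+(\mathbf x_p)\sim\sum_{r=0}^k\frac{(t-t_p)^{k-r}}{(k-r)!}\sum_{m=0}^r\frac{(\bar z-\bar z_p)^{m+1}}{z-z_p}\,\frac{(r+1-m)_l}{l!\,m!}\,\bar\partial_p^mS^+_{r+l-1}(\mathbf x_p).\tag{2.1}
$$

Let $A=\mathbb C[x,y]$, with bracket $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$, and let $\mathfrak g=A/\mathbb C$. The linear polynomials span an abelian subalgebra $\mathfrak t$. Those of degree at most two span $\mathfrak p=\mathfrak{sl}_2\ltimes\mathfrak t$. We collect the tower into holomorphic currents $J[f](z)$, linear in $f\in\mathfrak g$, by

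$$
iS_k^+(t,z,\bar z)=J\!\left[\frac{(y+\bar zx+t)^{k+1}}{(k+1)!}\right](z).\tag{2.2}
$$

If $f$ is homogeneous of degree $d$, then $J[f]$ has holomorphic weight $h_f=2-d/2$. We write $L=iT_e$ for the holomorphic Virasoro field contained in $T$.

### 2.2 OPEs as $\lambda$-brackets

We use the standard language of vertex algebras [20]. Thus $a(z)=\sum a_{(n)}z^{-n-1}$, and $[a_\lambda b]=\sum_{n\ge0}\lambda^na_{(n)}b/n!$ encodes the singular part of the OPE. Equation (2.1) is equivalent to

$$
[J[f]_\lambda J[g]]=J[\{f,g\}].\tag{2.3}
$$

To see this, put $u=y+\bar zx+t$ and $v=y+\bar z_px+t_p$. The Poisson bracket of the two polynomials given by (2.2) is $(\bar z-\bar z_p)u^kv^l/(k!\,l!)$. Expanding $u=v+(\bar z-\bar z_p)x+(t-t_p)$ and using $\bar\partial_pv=x$ gives (2.1). The converse holds because the powers of $u$ span $\mathfrak g$.

The remaining OPEs are

$$
[L_\lambda J[f]]=(\partial+h_f\lambda)J[f],\qquad [L_\lambda L]=(\partial+2\lambda)L+\tfrac c{12}\lambda^3 .\tag{2.4}
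$$

We denote by $V_0$ the universal vertex algebra defined by (2.3) and (2.4). By the Poincaré–Birkhoff–Witt (PBW) theorem, the ordered monomials in the creation modes form a basis of $V_0$.

We also need the complexes of Bakalov, Kac and Voronov [21]. A *basic $q$-cochain* with values in $V_0$ is a multilinear map $\gamma_{\lambda_1\dots\lambda_q}(f_1,\dots,f_q)\in V_0[\lambda_1,\dots,\lambda_q]$, antisymmetric in the pairs $(f_i,\lambda_i)$. Its differential is

$$
\delta\gamma=\sum_i(-1)^{i+1}\big[J[f_i]_{\lambda_i}\gamma(\dots\widehat{f_i}\dots)\big]+\sum_{i<j}(-1)^{i+j}\gamma_{\lambda_i+\lambda_j,\dots}(\{f_i,f_j\},\dots).\tag{2.5}
$$

*Reduced* cochains are basic cochains modulo multiples of $\partial+\sum\lambda_i$. A reduced 1-cochain is a linear map $b:\mathfrak g\to V_0$, and

$$
(\delta b)_\lambda(f,g)=[J[f]_\lambda b(g)]+[b(f)_\lambda J[g]]-b(\{f,g\}).\tag{2.6}
$$

Reduced 2-cocycles are the first-order corrections to (2.3) allowed by associativity. Coboundaries are the corrections produced by field redefinitions.

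## 3 The Composite Fields

### 3.1 The assumptions

Let $V$ be a vertex algebra spanned by the monomials in the creation modes $J[f]_{(-n)}$ and $L_{(-n)}$, $n\ge1$, acting on the vacuum $\mathbf 1$. This says that the OPEs of $T$ and the tower close on their own normal-ordered products.

Give $J[f]_{(n)}$ the *order* $-n$ and $L_{(n)}$ the order $1-n$. A monomial with $r$ currents, $\ell$ factors of $L$ and $D$ derivatives then has order $r+2\ell+D$. Let $F^a$ be the span of the monomials of order at least $a$, so that $F^a=V$ for $a\le0$. We assume:

1. **Conformal symmetry.** The OPEs (2.4) hold, and $L_{(0)}=\partial$.
2. **Flat-space covariance.** $J[p]_{(0)}J[f]=J[\{p,f\}]$ for $p\in\mathfrak p$ and $f\in\mathfrak g$, and $S_0^+S_0^+\sim0$.
3. **Free generation.** The ordered monomials of order $a$ are linearly independent in $F^a/F^{a+1}$.

Assumption 2 says that the tower transforms under time translation, the $\bar z$-dependent translation and $\overline{\mathfrak{sl}_2}$ as (2.2) dictates, and that supertranslations commute. In particular $\partial_t=J[x]_{(0)}$. Nothing is assumed about the higher poles in the $S^+_0S^+_k$ and $S^+_1S^+_k$ OPEs for $k\geq1$, or about the $S_k^+S_l^+$ OPEs for $k,l\ge2$. Assumption 3 says that products of the fields obey no relation at leading order.

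Let $\widehat V$ be obtained by completing each weight space of $V$ with respect to $F$. Its elements are series with finitely many terms of each order. Lemma 2 will show that all products extend to $\widehat V$.

**Theorem 1.** *Under assumptions 1–3, $\widehat V$ contains fields*

$$
\hat J[f]=J[f]+(\text{order}\ge2),\qquad \hat L=L+(\text{order}\ge3),
$$

*of the same weights as $J[f]$ and $L$, which obey (2.3) and (2.4) exactly, with the same $c$. For $p\in\mathfrak p$, the difference $\hat J[p]-J[p]$ is a total $z$-derivative.*

Total derivatives have no zero mode. The fields $\hat S_k^+$ defined from $\hat J$ by (2.2) therefore form a tower with respect to the original time translation, and they obey (2.1).

### 3.2 The time-independent fields

The existence of fields with $\partial_tS_k^+=S_{k-1}^+$ requires no condition on the spectrum. Suppose only that $J[f]$ is given for $\deg f\le3$ and obeys assumption 2. Put $P=J[x]_{(0)}$, $H=J[xy]_{(0)}$, $B=J[xy^2]_{(0)}$ and $v_0=J[y]$. Then

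$$
[P,B]=2H,\qquad [H,B]=B,\qquad Pv_0=0,\qquad Hv_0=v_0 .
$$

It follows that $PB^kv_0=k(k+1)B^{k-1}v_0$. The fields $v_k=B^kv_0/(k!\,(k+1)!)$ thus satisfy $\partial_tv_k=v_{k-1}$, are non-zero, and have the weights of $S_k^+$. The spectral assumption of [7] is needed only to control their OPEs.

That assumption fails in every $V$ satisfying 1–3, including $V_0$. Consider

$$
\mathcal O=\sum_{j=0}^4(-1)^j:\!S_j^+S_{4-j}^+\!:\ .
$$

Its time derivative telescopes to zero, and its dimension is $\Delta=-2$. It is non-zero by assumption 3 and Lemma 2 below.

Some composites can enter the $S_2^+S_2^+$ ansatz directly. Let

$$
\mathcal A=(x_1-x_3)(y_2-y_3)-(x_2-x_3)(y_1-y_3),
$$

and expand $\mathcal A^{2n}=\sum f_1\otimes f_2\otimes f_3$ in $A^{\otimes3}$. Define

$$
\mathcal O_n=\sum J[f_1]_{(-1)}J[f_2]_{(-1)}J[f_3].
$$

Since $\mathcal A$ is invariant under translations and $SL_2$, the zero modes of $\mathfrak p$ annihilate $\mathcal O_n$. Its weights are $(h,\bar h)=(6-2n,0)$. It is non-zero for $n\geq 1$, because $\mathcal A^{2n}$ is symmetric and has a non-zero component of degrees $(2n-1,2n,1)$ in the three points.

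Thus $\mathcal O_3$ is a time-independent field with the dimension and spin of the identity. Moreover, each of the terms

$$
\frac{(\bar z-\bar z_p)^3}{(z-z_p)^{2n-5}}\,\mathcal O_n,\qquad n\ge3,
$$

has the correct weights to appear in $S_2^+S_2^+$, and is invisible to the recursion in $\partial_t$.

### 3.3 The leading-order OPEs

We first show that every such term is a correction of higher order. The filtration argument is modelled on Li's [22].

**Lemma 2.** *We have $(F^a)_{(n)}F^b\subset F^{a+b-n-1}$, and the graded vertex algebra $\bigoplus_aF^a/F^{a+1}$ is $V_0$.*

*Proof.* The operator $P=J[x]_{(0)}$ is a derivation of all products. It satisfies $PJ[f]=J[\partial_yf]$ and $PL=\frac12\partial J[x]$, so $PV\subset F^1$. Given $f$ and $g$, choose $N$ and $\tilde f$ with $\partial_y^Ng=0$ and $\partial_y^N\tilde f=f$. Then

$$
J[f]_{(n)}J[g]=P\sum_{j=0}^{N-1}(-1)^jJ[\partial_y^{N-1-j}\tilde f]_{(n)}J[\partial_y^jg]\ \in F^1 .\tag{3.1}
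$$

Together with (2.4), this proves the stated inclusion for two generators and $n\geq0$.

The $n$-th mode of a monomial of order $a$ is a locally finite sum of words in the modes of the generators. Each word has total order $a-n-1$ and has its annihilation modes on the right. By the commutator formula, the commutator of two modes is therefore a sum of such words, of order at least the sum of the two orders.

It suffices to show that $\alpha F^b\subset F^{b+\operatorname{ord}\alpha}$ for each mode $\alpha$ of a generator. This is clear for the modes of positive order, which are the creation modes and $L_{(0)}=\partial$. For the others we use induction on $b$, the case $b\le0$ being trivial.

The space $F^b$ is spanned by vectors $\beta v$, with $\beta$ a creation mode of order $m\ge1$ and $v\in F^{b-m}$. The term $\beta\alpha v$ is covered by the induction hypothesis. In each word of $[\alpha,\beta]$, move $\partial$ to the left of the other annihilation modes using $[\partial,a_{(n)}]=-na_{(n-1)}$. The modes of non-positive order then act first, on spaces $F^{b'}$ with $b'<b$, and the hypothesis applies again.

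In the graded algebra, (3.1) shows that the $JJ$ OPE is a simple pole linear in $J$. It defines a Lie bracket on $\mathfrak g$, which has degree $-2$ by conservation of weight. By assumption 2, this is the Poisson bracket when one argument lies in $\mathfrak p$, so $\partial_x$ and $\partial_y$ are derivations of both brackets. By induction on $\deg f+\deg g$, the difference of the two brackets on $(f,g)$ is annihilated by $\partial_x$ and $\partial_y$. For $\deg f,\deg g\ge3$ it is homogeneous of degree at least four, so it vanishes.

The graded algebra is thus a quotient of $V_0$, and by assumption 3 it equals $V_0$. $\square$

## 4 A Vanishing Theorem

A product of $m$ currents is labelled by a function of $m$ points on the plane. Let $\mathfrak L=\mathfrak g[z]$ act on $A^{\otimes m}=\mathbb C[x_1,y_1,\dots,x_m,y_m]$ by

$$
\rho(fz^n)=\delta_{n0}\sum_{i=1}^m\big(\partial_xf(x_i,y_i)\,\partial_{y_i}-\partial_yf(x_i,y_i)\,\partial_{x_i}\big).
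$$

We use the Chevalley–Eilenberg complex of all alternating multilinear maps [23]. A cochain has *shift* $\sigma$ if it sends arguments of total degree $d$ in $x,y$ to polynomials of degree $d+\sigma$. The differential lowers $\sigma$ by two, so it preserves $q+\sigma/2$. We write $H^q_\sigma$ for the cohomology in degree $q$ and shift $\sigma$.

**Theorem 3.**

(a) *For all $q,m\geq0$ and $\sigma>0$, we have $H^q_\sigma(\mathfrak L,A^{\otimes m})=0$.*

(b) *For $m\le1$, the same holds whenever $\sigma>-q$.*

We repeatedly use the following fact. If a complex has a complete decreasing filtration starting from the whole complex, and $H^q$ vanishes for every graded piece, then $H^q$ vanishes. One subtracts coboundaries successively and sums the primitives. Our filtrations are variants of the Hochschild–Serre filtration [23].

### 4.1 At most one point

For $m=0$, every argument has degree at least one, so non-zero cochains have $\sigma\le-q$.

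For $m=1$, give $x,y\in\mathfrak t$ height zero. Give every other monomial of $\mathfrak L$ a height equal to its degree in $x,y$. Filter cochains by the least total height on which they are non-zero. The only terms of the differential that preserve the height are those in which $\mathfrak t$ acts on $A$.

The graded complex is therefore a product of polynomial de Rham complexes of the plane, one for each wedge of monomials outside $\mathfrak t$. Its cohomology consists of cochains with constant values, which have $\sigma\le-q$. This proves (b).

### 4.2 Clustered points

Let $m\geq1$, and let $\mathcal D$ be the algebra of polynomial differential operators in the $x_i,y_i$. Every left $\mathcal D$-module $M$ is an $\mathfrak L$-module through $\rho$. On $C^q(\mathfrak L,M)$ define

$$
(\theta\gamma)(u_1,\dots,u_q)=\tfrac12\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i})\,\gamma(u_1,\dots,u_q)-\sum_j\gamma\big(\dots,(\tfrac12\deg-1)u_j,\dots\big).
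$$

This commutes with $\delta$, because $\frac12\deg-1$ is a derivation of $\mathfrak L$ which the Euler operator implements on $\rho(\mathfrak L)$. For $M=A^{\otimes m}$, it multiplies a cochain of shift $\sigma$ by $q+\sigma/2$.

Fix a real number $w$, and let $Z(M)$ be the cone of $\theta-w$:

$$
Z^q(M)=C^q\oplus C^{q-1},\qquad d(\gamma,\gamma')=\big(\delta\gamma,\ (\theta-w)\gamma-\delta\gamma'\big).
$$

We shall prove that

$$
H^q(Z(M))=0\quad\text{for all }q<w\text{ and all }M.\tag{4.1}
$$

This implies (a). Indeed, if $\gamma$ is a cocycle of shift $\sigma>0$, take $w=q+\sigma/2$. Then $(\gamma,0)$ is closed, hence exact. So $\gamma$ has a primitive, and we keep its component of shift $\sigma+2$.

We begin with a special class of modules.

**Lemma 4.** *Partition $\{1,\dots,m\}$ into $K$ blocks. Suppose that $x_i-x_j$ acts invertibly on $M$ when $i,j$ are in different blocks. Suppose also that $x_i-x_j$ and $y_i-y_j$ act locally nilpotently when $i,j$ are in the same block. Then (4.1) holds for $M$.*

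*Proof.* Define $\theta_y$ in the same way as $\theta$, using $Y=\sum y_i\partial_{y_i}$ on the values and $\deg_y-1$ on the arguments. The difference $\theta_y-\theta$ is the Lie derivative along $\frac12xy\in\mathfrak L$, which is null-homotopic by Cartan's formula. Homotopic maps have isomorphic cones, so we may replace $\theta$ by $\theta_y$.

Let $\mathfrak a\subset\mathfrak L$ be the abelian subalgebra spanned by $x,x^2,\dots,x^K$. Give these monomials height zero, and give every other monomial $x^iy^jz^n$ height $j+1$. A bracket lowers the $y$-degree by one. Hence the only terms of $\delta$ that preserve the total height are those in which $\mathfrak a$ acts on $M$.

The graded complex is thus a product of Koszul complexes $C^\bullet(\mathfrak a,M)$, one for each wedge $\nu$ of monomials outside $\mathfrak a$. If $\nu$ has $k$ factors, its complex starts in degree $k$, and on it

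$$
\theta_y=Y+n_{\mathfrak a}+k-\deg_y\nu ,\tag{4.2}
$$

where $n_{\mathfrak a}$ counts the arguments in $\mathfrak a$.

Choose one representative $a$ in each block. Let $\pi_a(x)$ be the Lagrange polynomials of degree $K-1$ with $\pi_a(x_b)=\delta_{ab}$. Their coefficients act on $M$, since the $x_a-x_b$ are invertible. Put

$$
\nabla_a=\sum_i\pi_a(x_i)\,\partial_{y_i},\qquad \eta_i=y_i-\sum_a\pi_a(x_i)\,y_a .
$$

Then $[\nabla_a,y_b]=\delta_{ab}$ and $[\nabla_a,\eta_i]=0$, and $\eta_i=0$ when $i$ is a representative.

Lagrange interpolation gives $\rho(x^j)=\sum_ajx_a^{j-1}\nabla_a$ for $1\le j\le K$. If $\psi^j$ are the Grassmann variables dual to the $x^j$, the Koszul differential is therefore

$$
d_{\mathfrak a}=\sum_a\nabla_a\chi^a,\qquad \chi^a=\sum_jjx_a^{j-1}\psi^j .
$$

The matrix $(jx_a^{j-1})$ is invertible on $M$, and its entries commute with all $y_i$ and $\partial_{y_i}$. We may thus use the $\chi^a$ as Grassmann variables. With $\mathsf h=\sum_ay_a\,\partial/\partial\chi^a$, we find

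$$
d_{\mathfrak a}\mathsf h+\mathsf hd_{\mathfrak a}=\sum_ay_a\nabla_a+n_{\mathfrak a}.
$$

By (4.2), $\theta_y$ is consequently homotopic to

$$
\mathcal N+k-\deg_y\nu,\qquad \mathcal N=Y-\sum_ay_a\nabla_a=\sum_i\eta_i\partial_{y_i}.
$$

For non-representatives $i,j$ we have $[\partial_{y_i},\eta_j]=\delta_{ij}$. Each $\eta_i$ lies in the ideal generated by the coordinate differences within blocks, so it acts locally nilpotently. As in the proof of Kashiwara's equivalence [24], the identity

$$
\partial_{y_i}^n\eta_i^n=(\eta_i\partial_{y_i}+1)\cdots(\eta_i\partial_{y_i}+n)
$$

shows that $\eta_i\partial_{y_i}$ is diagonalizable, with negative integer eigenvalues. These operators commute, so $\mathcal N$ is diagonalizable with eigenvalues at most zero.

If $k<w$, then $\mathcal N+k-\deg_y\nu-w$ is invertible, and the corresponding cone is acyclic. If $k\ge w$, the cone has no terms in degrees below $w$. In both cases its cohomology vanishes for $q<w$, and the lemma follows. $\square$

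### 4.3 The general case

We have $C^q(\mathfrak L,M)=\operatorname{Hom}_{\mathcal D}(\mathcal D\otimes\Lambda^q\mathfrak L,M)$. Both $\delta$ and $\theta$ are finite sums of differential operators applied to values of the cochain. Hence

$$
Z(M)=\operatorname{Hom}_{\mathcal D}(Q,M)
$$

for a complex $\cdots\to Q_1\to Q_0\to0$ of free $\mathcal D$-modules that does not depend on $M$. If $Q$ is exact in degrees below $w$, then it is split exact there, and (4.1) follows.

Suppose instead that $q<w$ is the least degree for which $\mathcal H=H_q(Q)\ne0$. Since $Q$ splits in lower degrees,

$$
H^q(Z(M))=\operatorname{Hom}_{\mathcal D}(\mathcal H,M)\quad\text{for every }M.\tag{4.3}
$$

For $v\in\mathcal H$, let $\Sigma(v)\subset(\mathbb C^2)^m$ be the zero set of the polynomials annihilating $v$. By the Nullstellensatz, it is non-empty when $v\neq0$. In the union of all the $\Sigma(v)$, choose a configuration $\xi\in\Sigma(v_*)$ with the largest possible number $K$ of distinct points. Its coincidences define a partition into $K$ blocks.

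A linear symplectic change of $(x,y)$ preserves the whole construction, including $\theta$. We may therefore assume that the $K$ distinct points of $\xi$ have distinct $x$-coordinates. Let $\Pi$ be the product of the $x_i-x_j$ over all pairs in different blocks, and set $M=\mathcal H[\Pi^{-1}]$. This is a $\mathcal D$-module. The map $\mathcal H\to M$ is non-zero: since $\Pi(\xi)\ne0$, no power of $\Pi$ annihilates $v_*$.

Now take any configuration in any $\Sigma(v)$ at which $\Pi\neq0$. Points in different blocks are distinct, and there are at most $K$ distinct points. So each block consists of coincident points.

If $\zeta$ is a coordinate difference within a block, it follows that $\Pi\zeta$ vanishes on $\Sigma(v)$. A power of $\Pi\zeta$ then annihilates $v$, so $\zeta$ is locally nilpotent on $M$. Lemma 4 now gives $H^q(Z(M))=0$, contradicting (4.3). This proves (4.1) and Theorem 3. $\square$

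### 4.4 Products of currents

The currents are labelled by $\mathfrak g$ rather than by $A$. The $r$-th tensor power of $0\to\mathbb C\to A\to\mathfrak g\to0$ is a resolution of $\mathfrak g^{\otimes r}$. Its term in position $r-m$ is a sum of copies of $A^{\otimes m}$. By the long exact sequences,

$$
H^q_\sigma(\mathfrak L,\mathfrak g^{\otimes r})=0\quad\text{if}\quad H^{q+r-m}_{\sigma-2(r-m)}(\mathfrak L,A^{\otimes m})=0\ \text{ for }0\le m\le r.\tag{4.4}
$$

**Corollary 5.** *If $r\ge1$, $q\le2$ and $\sigma\ge2(r+1-q)$, then $H^q_\sigma(\mathfrak L,\mathfrak g^{\otimes r})=0$.*

*Proof.* In (4.4) the shift is $\sigma'\ge2(m+1-q)$ and the degree is $q'=q+r-m$. For $m\ge2$ we have $\sigma'>0$, and Theorem 3(a) applies. For $m=1$ we have $\sigma'\geq4-2q>-q\geq-q'$. For $m=0$ we have $\sigma'\ge2-2q>-q-1\ge-q'$. In these two cases Theorem 3(b) applies. $\square$

We return to the cochains of section 2.2, and give each $\lambda_i$ order one and weight one. A cochain has *type* $(n,\omega)$ if its values have order $n$ and weight $\omega+\sum_i(h_{f_i}-1)$. The differential (2.5) preserves the type. We call $e=n-\omega$ the *excess*.

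Consider a term with $r$ currents, whose labels have total degree $d_{\rm out}$. Its weight minus its order is $r-d_{\rm out}/2$. If the arguments have total degree $d_{\rm in}$, the definition of the type gives

$$
\sigma=d_{\rm out}-d_{\rm in}=2(r+e-q).\tag{4.5}
$$

This is how Lorentz covariance enters the proof: corrections involving many currents must raise the polynomial degree.

**Proposition 6.** *Let $\gamma$ be a $V_0$-valued cocycle of definite type with $e\ge1$. Suppose that it is basic with $q\le1$, or reduced with $q=2$. If $q=2$ and $e=1$, suppose also that it vanishes on $\mathfrak t\times\mathfrak t$. Then $\gamma$ is the coboundary of a cochain of the same type. For $q=0$ this means $\gamma=0$.*

*Proof.* Let $I$ be the kernel of the map from $V_0$ to the Virasoro vertex algebra that sets all currents to zero. For the image of $\gamma$ in $V_0/I$, equation (4.5) gives $d_{\rm in}=2(q-e)$. Since $d_{\rm in}\ge q$, this requires $q=2$, $e=1$ and both arguments in $\mathfrak t$. That case is excluded by hypothesis, so $\gamma$ takes values in $I$.

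Filter $I$ by $r+2\ell$. This filtration is finite in each order. The bracket $[J_\lambda L]$ is linear in $J$, so it lowers the filtration, as do reorderings and multiple contractions. The graded pieces are therefore sums of direct summands, defined by permutation symmetry, of the modules

$$
\mathfrak g^{\otimes r}[\partial_1,\dots,\partial_{r+\ell}],\qquad r\ge1,\qquad \partial=\sum\partial_i .
$$

Here $J[f]_\lambda$ acts on the $i$-th factor, for $i\le r$, by the Poisson bracket together with $\partial_i\mapsto\partial_i+\lambda$.

In the reduced case, use $\partial+\sum\lambda_j=0$ to eliminate $\partial_1$. In either case, filter again by the degree in the remaining $\partial_i$. The substitutions $\partial_i\mapsto\partial_i+\lambda$ then drop out.

What remains is a sum of copies of components of $C^\bullet(\mathfrak L,\mathfrak g^{\otimes r})$ of fixed degree in $z$. The identification is

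$$
\gamma_{\lambda_1\dots\lambda_q}(f_1,\dots,f_q)=\sum_{n_1,\dots,n_q}\gamma(f_1z^{n_1},\dots,f_qz^{n_q})\prod_i\frac{\lambda_i^{n_i}}{n_i!}.
$$

By (4.5) and Corollary 5, each of these has vanishing $H^q$. $\square$

## 5 The General $S_k^+S_l^+$ OPE

We construct $\hat J$ by the usual obstruction argument for homomorphisms [25]. Suppose that $\phi:\mathfrak g\to F^1$ is a linear map such that

- $\phi(f)$ has weight $h_f$, and $\phi(f)-J[f]\in F^2$;
- $\phi(p)-J[p]\in\partial V$ for $p\in\mathfrak p$;
- the defect $\Gamma_\lambda(f,g)=[\phi(f)_\lambda\phi(g)]-\phi(\{f,g\})$ has order at least $1+e$, where $e\geq1$.

By Lemma 2, the map $\phi=J$ has these properties with $e=1$. We show how to pass from $e$ to $e+1$.

**The defect is a coboundary.** Let $\gamma$ be the part of $\Gamma$ of order $1+e$. It is a reduced 2-cochain with values in $V_0$, of type $(1+e,1)$. We have

$$
[\phi(f)_\lambda[\phi(g)_\mu\phi(g')]]=\phi(\{f,\{g,g'\}\})+\Gamma_\lambda(f,\{g,g'\})+[\phi(f)_\lambda\Gamma_\mu(g,g')],
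$$

and similarly for the other two terms of the Jacobi identity. The terms without $\Gamma$ cancel, and the part of order $1+e$ is the equation $\delta\gamma=0$. When $e=1$, the condition $S_0^+S_0^+\sim0$ says that $\gamma$ vanishes on $\mathfrak t\times\mathfrak t$. Proposition 6 therefore gives $\gamma=\delta b$, with $b$ of type $(1+e,1)$.

**The zero modes can be kept fixed.** For $p,p'\in\mathfrak p$, the second property of $\phi$ and assumption 2 give $\Gamma_0(p,p')\in\partial V$. The kernel of $\partial$ on $V_0$ is $\mathbb C\mathbf 1$, so the leading part of a total derivative is a total derivative. Hence $\gamma_0(p,p')\in\partial V_0$. By (2.6), the restriction of $b$ to $\mathfrak p$ is then a Lie algebra 1-cocycle with values in $W=V_0/\partial V_0$.

We claim that this cocycle is a coboundary. Since $\partial$ is injective on the non-constant PBW graded pieces, the graded pieces of $W$ are summands of sums of the modules $\mathfrak g^{\otimes r}$. By (4.5), the relevant shift is $\sigma=2(r+e-1)$. Apply the analogue of (4.4) to $H^1_\sigma(\mathfrak t,\mathfrak g^{\otimes r})$.

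- For $m\ge1$, the group $H^{1+r-m}(\mathfrak t,A^{\otimes m})$ vanishes, by the Poincaré lemma in the centre-of-mass coordinates.
- For $m=0$, the required shift is $2(e-1)\ge0$, whereas constant-valued cochains of positive degree have negative shift.

After subtracting a coboundary, the cocycle thus vanishes on $\mathfrak t$. Its restriction to $\mathfrak{sl}_2$ then takes values in $W^{\mathfrak t}$, which is a sum of finite-dimensional representations. Whitehead's lemma proves the claim.

So there is a $u\in V_0$, of weight one and order $1+e$, with $b(p)\equiv J[p]_{(0)}u$ modulo $\partial V_0$. Replace $b(f)$ by $b(f)+u_{(0)}J[f]$. This leaves $\delta b$ unchanged, because $u_{(0)}$ is a derivation. By skew-symmetry, we now have $b(\mathfrak p)\subset\partial V_0$.

**The next approximation.** Lift $b$ to a weight-preserving map $\tilde b:\mathfrak g\to F^{1+e}$ with $\tilde b(\mathfrak p)\subset\partial V$. In the defect of $\phi-\tilde b$, the part of order $1+e$ is $\gamma-\delta b=0$. The term $[\tilde b(f)_\lambda\tilde b(g)]$ has order at least $1+2e\ge2+e$. Hence $\phi-\tilde b$ has the three properties, with $e$ replaced by $e+1$.

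The successive maps converge in $\widehat V$. Their limit $\hat J$ satisfies

$$
[\hat J[f]_\lambda\hat J[g]]=\hat J[\{f,g\}],\qquad \hat J[p]-J[p]\in\partial\widehat V\quad(p\in\mathfrak p).\tag{5.1}
$$

By section 2.2, *the fields $\hat S_k^+$ obey (2.1) for all $k,l\geq0$.*

## 6 The Symmetry Algebra

### 6.1 The field $T$

The currents $\hat J$ need not be primary with respect to $L$, so $L$ must be corrected as well. For $\tau\in\widehat V$ of weight two, equal to $L$ up to terms of order at least three, put

$$
\beta_\lambda(f)=[\hat J[f]_\lambda\tau]-\big((h_f-1)\partial+h_f\lambda\big)\hat J[f].
$$

By (5.1), the first term obeys the basic cocycle condition

$$
[\hat J[f]_\lambda\beta_\mu(g)]-[\hat J[g]_\mu\beta_\lambda(f)]=\beta_{\lambda+\mu}(\{f,g\}).
$$

The second term obeys it too, because $h_{\{f,g\}}=h_f+h_g-1$.

By Lemma 2, $\beta$ has order at least three. Its leading part is therefore a basic 1-cocycle of type $(2+e,2)$ with $e\ge1$. By Proposition 6, it equals $[J[f]_\lambda u]$ for some $u\in V_0$ of weight two and order $2+e$. Subtracting a lift of $u$ from $\tau$ raises the order of $\beta$.

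Starting from $\tau=L$, we obtain in the limit a field $\hat L$ with $\beta=0$. By skew-symmetry, this is the first OPE in (2.4).

Finally, consider

$$
\Xi_\lambda=[\hat L_\lambda\hat L]-(\partial+2\lambda)\hat L-\tfrac c{12}\lambda^3 .
$$

The Jacobi identity expresses $[\hat J[f]_\mu\Xi_\lambda]$ entirely through the $\hat L\hat J$ OPE. It therefore vanishes, just as it does in $V_0$.

The coefficient of $\lambda^j$ in $\Xi$ has weight $3-j$ and order at least $4-j$. If it were non-zero, its leading part would be a non-zero basic 0-cocycle of positive excess. Proposition 6 forbids this, so $\Xi=0$. This completes the proof of Theorem 1. $\square$

With $\hat L_m=\hat L_{(m+1)}$, the modes obey the Virasoro algebra of central charge $c$, together with

$$
[\hat J[f]_{(m)},\hat J[g]_{(n)}]=\hat J[\{f,g\}]_{(m+n)},\qquad
[\hat L_m,\hat J[f]_{(n)}]=\big((h_f-1)(m+1)-n\big)\hat J[f]_{(m+n)} .
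$$

The new fields agree with the old ones at leading order, so they freely generate $\widehat V$. *Thus $\widehat V$ is isomorphic to the completion of $V_0$.*

### 6.2 Other massless fields

Theorem 3 also restricts the corrections that other particles can produce. Enlarge $V_0$ by bosonic towers $\Phi_i[g]$, $g\in A$, of arbitrary helicities $s_i$. We take them to be primary of weight $s_i-\frac12\deg g$, with regular OPEs among themselves, and minimally coupled:

$$
[J[f]_\lambda\Phi_i[g]]=\Phi_i[\{f,g\}].
$$

The negative-helicity graviton of [11] is the case $s_i=-2$.

Consider a term in a correction to (2.3) with $m\ge1$ matter fields, $r$ currents and $\ell$ factors of $L$. Let $D$ be its total number of derivatives and powers of $\lambda$, and define

$$
N=r+2\ell+D+\sum_{i=1}^ms_i .
$$

**Proposition 7.** *In any weight-preserving first-order correction to (2.3) that is compatible with associativity, each component with fixed matter content, $m\geq1$ and fixed $N>3$ can be removed by a field redefinition.*

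*Proof.* The differential preserves the matter content and $r+2\ell+D$, so each such component is a reduced 2-cocycle. Conservation of weight gives

$$
3-\tfrac12d_{\rm in}=2r+2\ell+D+\sum_is_i-\tfrac12d_{\rm out},
$$

that is, $\sigma=2(r+N-3)$. The filtrations used in Proposition 6 reduce the problem to $H^2_\sigma(\mathfrak L,\mathfrak g^{\otimes r}\otimes A^{\otimes m})$. Resolving the $r$ factors of $\mathfrak g$ as in (4.4) lowers the shift by at most $2r$. The shift stays positive when $N>3$, so Theorem 3(a) applies. $\square$

For a given matter content, the pole order and the number of positive-helicity gravitons in a non-removable correction are therefore bounded. As a check, the one-loop double pole and the mixed-helicity bilinear terms of [11] both have $N=-1$.

## 7 Discussion

We have shown that the spectral assumption of [7] fails in a freely generated soft algebra, and that the conclusion of [7] nevertheless holds there up to a field redefinition. The recursion in Carrollian time fixes the OPE at leading order. Associativity then shows that every time-independent composite left over by that recursion is either absent or removable.

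Our hypotheses replace those of [7] and do not follow from them. We assume that the tower is covariant, that its products are independent, and that no other generators occur. Theorem 1 does not apply to algebras with relations among the products. It concerns the redefined fields, which are formal series whose convergence we have not studied. For $S_0^+$ and $S_1^+$, the redefinition adds only total derivatives.

The condition $S_0^+S_0^+\sim0$ was used once, at excess one. The term it excludes, a stress tensor in the OPE of two supertranslations, is where the cosmological deformation of [15] begins. In general, a term of excess $e$ needs a bulk coefficient of mass dimension $2e$. Our order is the charge that Bittleston [11] obtains by combining spin with bulk dilatations. In a scale-invariant bulk theory, conservation of that charge forbids these terms at once. Theorem 1 shows that they are trivial even when no such symmetry is available, which is the situation in an intrinsic Carrollian derivation.

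Saha [7] suggested that $\mathrm{Vir}\ltimes Lw_{1+\infty}$ might be an exact symmetry of the positive-helicity sector. In flat space, this is now established for any freely generated sector that closes on $T$ and the tower. A non-trivial correction must involve additional generators, as the one-loop correction of [11] does. Proposition 7 gives a necessary condition on such corrections. Determining which of the remaining ones extend beyond first order is left open.
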